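\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linktoc=all,linkcolor=blue}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[propn]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^c}
\newcommand{\tom}{\widetilde{\omega}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\title[Stable closed geodesics on Calabi-Yau manifolds]{Stable closed geodesics on Calabi-Yau manifolds of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

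\begin{document}

\begin{abstract}
We disprove, for threefolds with holonomy $\mathrm{SU}(3)$, the conjecture of Gao and Douglas that a compact Calabi-Yau manifold of real dimension $D$ has about $L^D$ locally minimising closed geodesics of length less than $L$. On the crepant resolution of $T^6/\bbZ_3$, with any Ricci flat K\"ahler metric close enough to the orbifold limit along a ray of K\"ahler classes, we show that every geodesic has conjugate points and that closed geodesics of index zero have bounded length. The winding vectors which arise as limits of such geodesics are confined to finitely many hyperplanes. For Kummer K3 surfaces near the orbifold limit we prove that there is no closed geodesic of index zero at all. This completes the partial non-existence results of Lye and answers one of his questions in the negative.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

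Let $(X,g)$ be a compact Riemannian manifold and let $\gamma$ be a geodesic, always assumed non-constant and parametrised by arc length. Its Jacobi operator is $R_\gamma Z:=R(Z,\dot\gamma)\dot\gamma$ and its index form is
\begin{equation}\label{index}
Q(Z_1,Z_2):=\int \bigl(g(\nabla_{\dot\gamma}Z_1,\nabla_{\dot\gamma}Z_2)-g(R_\gamma Z_1,Z_2)\bigr)\di t .
\end{equation}
A closed geodesic, prime or not, will be called \emph{stable} if it has index zero, that is $Q\geq 0$. Every local minimum of the length is stable. Stable closed geodesics have bounded length when $\Ric^g>0$, whereas on a flat torus of dimension $D$ the number of their families of length less than $L$ grows like $L^D$. This paper is concerned with the borderline case of simply connected Ricci flat manifolds.

Gao and Douglas \cite{GD} derived two conjectures on this case from the modular invariance of the non-linear sigma model. The first says that every compact Calabi-Yau manifold has locally minimising closed geodesics. The second says that, in real dimension $D$, the number of these with length less than $L$ grows like $L^D$. Resolutions of flat orbifolds are among their main test cases, since the winding states of the orbifold are expected to survive the resolution.

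The rigorous results available concern complex dimension two. Bourguignon and Yau \cite{BY} used the three complex structures of a hyperk\"ahler $4$-manifold to show that the curvature vanishes along any stable closed geodesic. Genuine minima on K3 surfaces are excluded by a theorem of Bourguignon \cite[Th\'eor\`eme 2.9]{Bo}, see the discussion in \cite[Section 1]{Ly}. Lye restated both conjectures for stable geodesics \cite[Conjecture 1]{Ly} and asked whether the growth rate $L^D$ holds on every compact Ricci flat manifold \cite[Question 1]{Ly}. For Kummer surfaces near the orbifold limit he proved that stable closed geodesics avoid a neighbourhood of the exceptional divisor. Oliveira \cite{Ol} obtained restrictions of the same kind for certain collapsing K3 surfaces. The argument of \cite{BY} is not available for holonomy $\mathrm{SU}(3)$, where a closed geodesic need not carry a parallel frame.

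To formulate our results let $m\in\{2,3\}$ and let the group $\Gamma$ of $m$-th roots of unity act on Euclidean space $(\bbC^m,g_0,\omega_0)$ by scalar multiplication. Fix any $\Gamma$-invariant lattice $\Lambda$ and put $T:=\bbC^m/\Lambda$. The fixed point set $P\subseteq T$ has $16$, respectively $27$, elements. Blowing them up yields a crepant resolution $\sigma:X\to T/\Gamma$ with exceptional divisors $E_p\cong\bbC\bbP^{m-1}$, $p\in P$. For $m=2$ this is a Kummer K3 surface. For $m=3$ it is a simply connected Calabi-Yau threefold, see \cite{Be}, so its Ricci flat K\"ahler metrics have holonomy $\mathrm{SU}(3)$. Fix numbers $c_p>0$, $p\in P$. For small $\e>0$ we denote with $g_\e$ the Ricci flat K\"ahler metric \cite{Yau} in the class
\begin{equation}\label{class}
\sigma^{\star}[\omega_0]-\e^2\sum_{p\in P}c_p[E_p].
\end{equation}

\begin{thm}\label{main1}
Let $m\in\{2,3\}$ and let $\e>0$ be sufficiently small. There is $\ell>0$ such that every geodesic segment of length $\ell$ in $(X,g_\e)$ contains a pair of conjugate points, and every closed geodesic of length $L$ has index at least $\lfloor L/\ell\rfloor$. In particular all stable closed geodesics have length less than $\ell$. The same holds for all Riemannian metrics in a $C^2$-neighbourhood of $g_\e$.
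\end{thm}

Thus the number of stable, or of locally minimising, closed geodesics of length less than $L$ does not depend on $L$ once $L\geq\ell$, however families are counted. The second conjecture of Gao and Douglas therefore fails for Calabi-Yau threefolds, and the answer to Lye's question is negative. Since the conclusion is open in the metric, it is not affected by small corrections to the Ricci flat equation.

In complex dimension two the existence part of \cite[Conjecture 1]{Ly} fails as well.

\begin{thm}\label{main2}
Let $m=2$ and let $\e>0$ be sufficiently small. Then $(X,g_\e)$ has no stable closed geodesic, and neither has any Riemannian metric in a $C^2$-neighbourhood of $g_\e$.
\end{thm}

The bound $\ell$ in Theorem \ref{main1} depends on $\e$. For threefolds one could therefore still hope to recover all the winding states of the orbifold by fixing the length first and then letting $\e\to0$. Our third result rules this out.

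\begin{thm}\label{main3}
Let $m=3$. There is a finite union $\mathscr H\subseteq\bbC^3$ of real hyperplanes with the following property. If $\e_j\to0$ and $\gamma_j$ are stable closed geodesics of $g_{\e_j}$ with uniformly bounded length, then a subsequence converges to the projection of a closed line
$$t\mapsto x+t\lambda,\qquad 0\leq t\leq1,$$
which is contained in $T\setminus P$ and has winding vector $0\neq\lambda\in\Lambda\cap\mathscr H$.
\end{thm}

Out of the roughly $L^6$ winding vectors of length less than $L$, at most $O(L^5)$ are thus realised by limits of stable geodesics.

\begin{rem}\label{rmk-I}
\begin{itemize}
\item[(i)] We do not decide whether the threefolds $(X,g_\e)$ have any locally minimising closed geodesic. The first conjecture of \cite{GD} is not settled here for holonomy $\mathrm{SU}(3)$.
\item[(ii)] In \cite[Section 2.2]{Ol} a stable closed geodesic on a special Kummer surface is attributed to Lye. The main theorems of \cite{Ly} assert unconditionally only that the curvature of that surface vanishes at certain points. By Theorem \ref{main2} no such geodesic exists for small $\e$.
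\end{itemize}
\end{rem}

\subsection{Outline of the paper}\label{outline}
Call a complete geodesic \emph{flat} if $R_\gamma\equiv0$. On a Ricci flat manifold every geodesic which is not flat has conjugate points, so the main task is to exclude flat geodesics, closed or not, for a metric which is not known explicitly. In Section \ref{metric} we show that away from the exceptional divisors the leading term of $g_\e-g_0$ is the complex Hessian of a Green function $G$ of the torus. The leading term of the holomorphic sectional curvature is then a fourth derivative of $G$. The central step is Proposition \ref{pole}, which says that this derivative vanishes on no straight line. We prove it by continuing to complex time, where the nearest fixed points produce poles which cannot cancel. Theorems \ref{main1} and \ref{main2} are derived from this in Section \ref{lower}. Section \ref{bounded} compares, for a stable geodesic, the curvature met near the exceptional divisors with the trace of the index form on constant vector fields. The resulting estimate prevents equidistribution and leads to Theorem \ref{main3}.

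\section{Estimates for the Ricci flat metric}\label{metric}

\subsection{The Calabi metric}\label{calabi}
Throughout, $J$ denotes the complex structure and $\Delta=\tr\nabla^2$. We write $\ddc:=\frac{i}{2}\partial\bar\partial$, so that $\omega_0=\ddc|z|^2$ and $\tr_{\omega_0}\ddc=\frac14\Delta$. Let $Y=\mathcal O_{\bbC\bbP^{m-1}}(-m)$ be the blow-up of $\bbC^m/\Gamma$ at the origin. The function $r:=|z|$ vanishes exactly on the zero section $E\subseteq Y$, and $r^{2m}$ is smooth on $Y$. For $a>0$ define $f_a$ by
$$f_a'(u)=(1+au^{-m})^{1/m},\qquad \lim_{u\to\infty}(f_a(u)-u)=0 .$$
By \cite{Ca} the form $\omega^Y_a:=\ddc f_a(r^2)$ extends to a complete K\"ahler metric $g^Y_a$ on $Y$ with $(\omega_a^Y)^m=\omega_0^m$, which is hence Ricci flat. For $m=2$ it is the Eguchi-Hanson metric. With $\kappa:=\frac1{m(m-1)}$ we have
\begin{equation}\label{exp-f}
f_a(r^2)=r^2-\kappa a\,r^{2-2m}+O(a^2r^{2-4m})
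\end{equation}
as long as $ar^{-2m}$ stays bounded, and this expansion may be differentiated.

Put $\mu:=(r^{2m}+a)^{1/m}$ and write the round metric of $S^{2m-1}$ as $\eta^2+g_{FS}$, where $\eta$ is the contact form. In polar coordinates
\begin{equation}\label{polar}
g_a^Y=(\mu-a\mu^{1-m})\bigl(r^{-2}\di r^2+\eta^2\bigr)+\mu\, g_{FS}.
\end{equation}
For $a=0$ this is the flat metric on $Y\setminus E$.

\begin{lemma}\label{cal}
The following hold.
\begin{itemize}
\item[(i)] For $a\geq0$, the function $r$ has no positive local maximum along a geodesic of $g_a^Y$.
\item[(ii)] For $a>0$, the holomorphic sectional curvature of $g_a^Y$ is positive on vectors tangent to $E$.
\item[(iii)] For $a>0$, the metric $g_a^Y$ has no flat geodesic.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write \eqref{polar} as $\di s^2+g_s$, where $s$ is an increasing function of $r$. Both $\mu$ and $\mu-a\mu^{1-m}$ have positive derivative in $r$. Hence $\nabla^2s=\frac12\partial_sg_s$ is positive definite on the level sets of $s$, and each critical point of $s$ along a geodesic is a strict minimum.\\
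(ii) The divisor $E$ is the fixed point set of the isometric action $z\mapsto e^{i\theta}z$, so it is totally geodesic. Its induced metric is $a^{1/m}g_{FS}$.\\
(iii) By \eqref{polar} the Killing field $\xi:=J(r\partial_r)$ satisfies
$$|\xi|^2=\mu-a\mu^{1-m},\qquad \grad\mu=-2J\xi .$$
Along a flat geodesic $\gamma$ the Jacobi equation reads $\nabla_{\dot\gamma}\nabla_{\dot\gamma}\xi=0$. Thus $|\xi|^2$ and $\dot\mu=-2g_a^Y(J\xi,\dot\gamma)$ are polynomials in $t$. Then $\mu$ and $\mu^{1-m}$ are both polynomials, so $\mu$ is constant. By (i) the geodesic lies in $E$, which contradicts (ii).
\end{proof}

\subsection{The orbifold limit}\label{glue}
We need the first correction to the flat metric, with two derivatives. The gluing method used below is standard, see \cite{Ko,Do,BM} for $m=2$ and \cite{AP} for the use of Green functions in the approximate solution. We give the proof because the size of the error matters later on.

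Set $\tau:=\e^{2m}$ and $a_p:=(mc_p/\pi)^m$. Choose $r_0>0$ such that the balls of radius $4r_0$ around the points of $P$ are embedded and disjoint. Let $r$ be a $\Gamma$-invariant function on $T$, smooth away from $P$, which equals the distance to $P$ on the balls of radius $3r_0$ and is at least $3r_0$ elsewhere. The component of $\{r<3r_0\}\subseteq X$ which contains $E_p$ is identified with the corresponding subset of $Y$. We use the weight
$$\rho:=(r^{2m}+\tau)^{1/(2m)} .$$
Constants $c,C>0$ depend only on $\Lambda$, the $c_p$ and the auxiliary choices, not on $\e$.

Let $G$ be the Green function of $T$ with poles of strength $a_p$. This is the function of mean value zero on $T\setminus P$ such that
\begin{equation}\label{green}
\Delta G=A\ \ \mbox{is constant},\qquad G-a_pr^{2-2m}\ \ \mbox{is smooth near each } p\in P .
\end{equation}
It is $\Gamma$-invariant. Let $G_p$ be the smooth function $G-a_pr^{2-2m}$ minus its value at $p$. By invariance $G_p$ vanishes to second order at $p$. Also put
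$$e_p:=f_{\tau a_p}(r^2)-r^2+\tau\kappa a_pr^{2-2m}$$
near $p$, and fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define a closed $(1,1)$-form on $X$ by
\begin{equation}\label{approx}
\tom:=\begin{cases}
\omega^Y_{\tau a_p}-\tau\kappa\,\ddc\bigl(\chi(r/\e)G_p\bigr) & \mbox{near $E_p$, for } r\leq r_0,\\[1ex]
\omega_0+\ddc\bigl(-\tau\kappa G+\sum_p(1-\chi(r/r_0))e_p\bigr) & \mbox{for } r\geq2\e .
\end{cases}
\end{equation}
The two expressions agree on the overlap. The first is $\omega^Y_{\tau a_p}+O(\tau)$, and for $r\geq r_0$ the second is $\omega_0-\tau\kappa\,\ddc G+O(\tau^2)$. Here and in the rest of this section the $O$-estimates also hold for the scaled derivatives $\rho^k\nabla^k$. In particular $\tom$ is a K\"ahler form for small $\e$; let $\widetilde g$ be its metric. The form $\tom$ is cohomologous to $\omega_0$ away from the divisors, and a line in $E_p$ has area $\pi(\tau a_p)^{1/m}=m\e^2c_p$. Hence $\tom$ represents the class \eqref{class}.

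Fix $\alpha\in(0,1)$. The metrics $\rho(x)^{-2}\widetilde g$ have uniformly bounded geometry on balls $B_x$ of a fixed small radius around $x$. Using these metrics to compute H\"older norms, we put
$$\|\varphi\|_{k,\delta}:=\sup_{x\in X}\rho(x)^{-\delta}\|\varphi\|_{C^{k,\alpha}(B_x)}.$$

\begin{lemma}\label{linear}
For small $\e$, all functions with $\int_X\varphi\,\tom^m=0$ satisfy
$$\|\varphi\|_{4,-1}\leq C\|\Delta^{\widetilde g}\varphi\|_{2,-3}.$$
\end{lemma}
\begin{proof}
By the Schauder estimates it suffices to bound $\sup\rho|\varphi|$. If this is impossible there are $\e_j\to0$, functions $\varphi_j$ of mean value zero and points $x_j$ such that
$$\sup\rho|\varphi_j|=\rho(x_j)|\varphi_j(x_j)|=1,\qquad \|\Delta^{\widetilde g}\varphi_j\|_{2,-3}\to0 .$$
After passing to a subsequence we are in one of three cases.

If $\rho(x_j)$ is bounded below, the $\varphi_j$ converge to a non-zero harmonic function on $T\setminus P$ bounded by $C/r$. It has mean value zero by dominated convergence. As $2m\geq4$ its singularities are removable, so it vanishes, a contradiction.

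If $\rho(x_j)/\e_j$ is bounded, rescaling by $\e_j$ gives a non-zero harmonic function on $(Y,g^Y_{a_p})$ which tends to zero at infinity. This contradicts the maximum principle.

If $\rho(x_j)\to0$ and $\rho(x_j)/\e_j\to\infty$, rescaling by $\rho(x_j)$ gives a non-zero harmonic function on $\bbC^m\setminus\{0\}$ bounded by $1/|z|$. It extends over the origin, and the maximum principle is again violated.
\end{proof}

\begin{propn}\label{est}
For small $\e$ the K\"ahler form $\omega_\e$ of $g_\e$ satisfies, with respect to $\widetilde g$,
$$\rho^k|\nabla^k(\omega_\e-\tom)|\leq C\tau|\log\e|\,(\e/\rho)^3,\qquad k=0,1,2 .$$
\end{propn}
\begin{proof}
The form $\di z_1\wedge\ldots\wedge\di z_m$ extends to a holomorphic volume form on $X$, so $\omega_0^m$ extends to a smooth volume form. We claim that
\begin{equation}\label{vol}
\tom^m/\omega_0^m=1-\tfrac14\tau\kappa A+O(\tau^2\rho^{-2m}).
\end{equation}
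For $r\geq r_0$ this follows from \eqref{green}. For $r\leq2\e$ the left hand side is $1+O(\tau)$, and $\tau$ is comparable to $\tau^2\rho^{-2m}$. In the remaining region $\tom=\omega^Y_{\tau a_p}+\beta$, where $\beta=-\tau\kappa\,\ddc G_p=O(\tau)$. Since $\omega^Y_{\tau a_p}=\omega_0+O(\tau r^{-2m})$ has the same volume form as $\omega_0$, we get
$$\tom^m/\omega_0^m=1+\tr_{\omega_0}\beta+O(\tau^2r^{-2m}),$$
and $\tr_{\omega_0}\beta=-\frac14\tau\kappa A$. This proves \eqref{vol}.

Let $V:=\int_X\tom^m/\int_X\omega_0^m$ and $F:=V\omega_0^m/\tom^m-1$. As $\int_X\rho^{-2m}\omega_0^m\leq C|\log\e|$, equation \eqref{vol} gives $F=O(\tau^2|\log\e|\rho^{-2m})$. Using $\rho\geq\e$ we obtain
$$\|F\|_{2,-3}\leq C\tau\e^3|\log\e| .$$
The equation $(\tom+\ddc\varphi)^m=V\omega_0^m$ has the form
$$\tfrac14\Delta^{\widetilde g}\varphi=F-N(\varphi),$$
where $N(\varphi)$ collects the terms of degree at least two in $\ddc\varphi$. Both $F$ and $N(\varphi)$ have mean value zero with respect to $\tom^m$. If $\|\varphi\|_{4,-1}$ and $\|\varphi'\|_{4,-1}$ are at most $\e^3$, then
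$$\|N(\varphi)-N(\varphi')\|_{2,-3}\leq C\e^{-3}\bigl(\|\varphi\|_{4,-1}+\|\varphi'\|_{4,-1}\bigr)\|\varphi-\varphi'\|_{4,-1}.$$
Since $\tau|\log\e|\to0$, Lemma \ref{linear} and the contraction principle provide a solution with $\|\varphi\|_{4,-1}\leq C\tau\e^3|\log\e|$. The form $\tom+\ddc\varphi$ is positive, smooth by elliptic regularity, and Ricci flat. By uniqueness in the K\"ahler class it equals $\omega_\e$, and the estimate follows.
\end{proof}

For $s>0$ let $\delta_s$ be the dilation $z\mapsto p+sz$ centred at a given point $p\in P$. It lifts to the blow-up.

\begin{cor}\label{limits}
The following hold as $\e\to0$, all limits being in $C^2$ on compact sets.
\begin{itemize}
\item[(i)] On $\{r\geq\e\}$ we have $|\partial^k(g_\e-g_0)|\leq C\tau r^{-2m-k}$ for $k=0,1,2$.
\item[(ii)] $\tau^{-1}(\omega_\e-\omega_0)\to-\kappa\,\ddc G$ on $T\setminus P$.
\item[(iii)] $\e^{-2}\delta_\e^{\star}\omega_\e\to\omega^Y_{a_p}$ on $Y$.
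\item[(iv)] If $s\to0$ and $s/\e\to\infty$, then on $\bbC^m\setminus\{0\}$
$$(s/\e)^{2m}\bigl(s^{-2}\delta_s^{\star}\omega_\e-\omega_0\bigr)\to-\kappa a_p\,\ddc|z|^{2-2m}.$$
In particular $s^{-2}\delta_s^{\star}\omega_\e\to\omega_0$.
\end{itemize}
\end{cor}
\begin{proof}
Parts (i)--(iii) are read off from \eqref{exp-f}, \eqref{approx} and Proposition \ref{est}. For $\e\leq r\leq r_0$ the same facts give, with two scaled derivatives,
$$\omega_\e-\omega_0+\tau\kappa a_p\,\ddc r^{2-2m}=O\bigl(\tau^2r^{-4m}+\tau+\tau|\log\e|\e^3r^{-3}\bigr).$$
Where $r$ is comparable to $s$, the right hand side multiplied by $s^{2m}/\tau$ is of order $(\e/s)^{2m}+s^{2m}+|\log\e|\e^3s^{2m-3}$. This tends to zero, proving (iv).
\end{proof}

\section{Absence of flat geodesics}\label{flat}

\subsection{The Green function along straight lines}\label{lines}
For a unit vector $v\in\bbC^m$ consider the constant coefficient operator
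$$D_v:=(\partial_v^2+\partial_{Jv}^2)^2 ,$$
the square of the Laplacian of the complex line $\bbC v$. We first compute its effect on a single pole.

\begin{lemma}\label{one-pole}
Let $u=|z|^2$ and let $q$ be the squared distance from $z$ to $\bbC v$. Then
$$D_v|z|^{2-2m}=16m(m-1)\left(\frac{m(m-1)}{u^{m+1}}-\frac{2m(m+1)q}{u^{m+2}}+\frac{(m+1)(m+2)q^2}{u^{m+3}}\right).$$
\end{lemma}
\begin{proof}
Put $w:=u-q$. On functions of $w$ and $q$ the operator $\partial_v^2+\partial_{Jv}^2$ acts as $4(w\partial_w^2+\partial_w)$, so $D_v$ acts as $16(w^2\partial_w^4+4w\partial_w^3+2\partial_w^2)$. Applied to $(w+q)^{1-m}$ this yields
$$16m(m-1)\bigl((m+1)(m+2)w^2u^{-m-3}-4(m+1)wu^{-m-2}+2u^{-m-1}\bigr).$$
Now substitute $w=u-q$.
\end{proof}

The point is that the first coefficient in Lemma \ref{one-pole} is positive and does not depend on $q$.

\begin{propn}\label{pole}
For every unit vector $v$, the function $D_vG$ does not vanish identically on any segment of $T\setminus P$ with direction $v$.
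\end{propn}
\begin{proof}
Let $Z$ be the zero set of $D_vG$, a closed subset of $T\setminus P$, and assume that it contains such a segment. By Lemma \ref{one-pole} we have
\begin{equation}\label{radial}
D_vG(p+tv)=16m^2(m-1)^2a_p|t|^{-2m-2}+O(1)\quad\mbox{as } t\to0
\end{equation}
for each $p\in P$. Since $G$ is real analytic, the segment can be prolonged inside $Z$ as long as it does not meet $P$, and by \eqref{radial} it never does. So $Z$ contains a complete line. The closure $S\subseteq T$ of this line is invariant under translation by $\bbR v$ and satisfies $S\setminus P\subseteq Z$. Another use of \eqref{radial} shows that $S\cap P=\emptyset$.

Choose $x\in S$ at minimal distance $d>0$ from $P$, and lift everything to $\bbC^m$. The poles of $G$ now form a discrete set. Let $p_1,\ldots,p_N$ be those at distance $d$ from $x$, and let $a_1,\ldots,a_N>0$ be their strengths. There is $d'>d$ such that the ball $B(x,d')$ contains no other pole. Every point of the line $x+\bbR v$ is at distance at least $d$ from the poles, hence $x-p_i\perp v$ and
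$$|x+tv-p_i|^2=t^2+d^2,\qquad 1\leq i\leq N .$$
The squared distance $q_i$ from $x+tv-p_i$ to $\bbC v$ does not depend on $t$.

By \eqref{green} the function
$$h:=D_v\Bigl(G-\sum_{i=1}^Na_i|\cdot-p_i|^{2-2m}\Bigr)$$
is harmonic on $B(x,d')$. Its expansion at $x$ into homogeneous harmonic polynomials converges on the whole ball, see \cite[Chapter 5]{ABR}. Therefore $t\mapsto h(x+tv)$ extends holomorphically to the disc $\{t\in\bbC:|t|<d'\}$.

On the other hand $D_vG(x+tv)=0$ for real $t$, so Lemma \ref{one-pole} gives
$$-\frac{h(x+tv)}{16m(m-1)}=\frac{m(m-1)\sum a_i}{(t^2+d^2)^{m+1}}-\frac{2m(m+1)\sum a_iq_i}{(t^2+d^2)^{m+2}}+\frac{(m+1)(m+2)\sum a_iq_i^2}{(t^2+d^2)^{m+3}} .$$
As $\sum a_i>0$, the right hand side is a non-constant polynomial in $(t^2+d^2)^{-1}$. It has a pole at $t=\sqrt{-1}\,d$, which lies in the disc. This is a contradiction.
\end{proof}

\subsection{Curvature along geodesics}\label{curv}
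Denote with $H_\e(v):=g_\e(R(Jv,v)v,Jv)$ the holomorphic sectional curvature of a unit vector $v$ for $g_\e$. For a K\"ahler metric $\omega_0+\theta\,\ddc\psi$ one has $R_{i\bar jk\bar l}=-\theta\psi_{i\bar jk\bar l}+O(\theta^2)$, so that its holomorphic sectional curvature is $-\frac\theta8D_v\psi+O(\theta^2)$. The curvature is a smooth function of the $2$-jet of the metric. Hence Corollary \ref{limits}, (ii) yields
\begin{equation}\label{H-lim}
\tau^{-1}H_\e(v_\e)\to\frac\kappa8\,D_vG(x)
\end{equation}
whenever $\e\to0$ and the unit vectors $v_\e$ converge to a vector $v$ at a point $x\in T\setminus P$.

\begin{thm}\label{no-flat}
For sufficiently small $\e$, the function $H_\e(\dot\gamma)$ does not vanish identically along any geodesic $\gamma:\bbR\to X$ of $g_\e$. In particular $g_\e$ has no flat geodesic.
\end{thm}
\begin{proof}
Assume there are $\e_j\to0$ and geodesics $\gamma_j$ of $g_{\e_j}$ with $H_{\e_j}(\dot\gamma_j)\equiv0$. Let $s_j:=\sup r\circ\gamma_j$ and shift the parameter so that $r(\gamma_j(0))\geq(1-\frac1j)s_j$. Passing to subsequences, it is enough to treat three cases.

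Suppose that $s_j$ is bounded below by a positive number. On a fixed interval around $0$, lifts of the $\gamma_j$ converge in $C^1$ to a straight segment in $T\setminus P$, with direction $v$ say. By \eqref{H-lim} the function $D_vG$ vanishes on this segment, contrary to Proposition \ref{pole}.

In the other two cases $s_j\to0$, and we may assume that all the $\gamma_j$ stay near the same divisor $E_p$. Suppose that $s_j/\e_j\to\infty$, and rescale by $s_j$. By Corollary \ref{limits}, (iv) the geodesics converge near $t=0$ to a straight segment along which $|z|$ attains the maximum value $1$ at $t=0$. This is impossible.

Finally suppose that $s_j/\e_j$ is bounded, and rescale by $\e_j$. By Corollary \ref{limits}, (iii) the limit is a geodesic of $(Y,g_{a_p}^Y)$ whose tangent vectors have zero holomorphic sectional curvature and along which $r$ attains its maximum. By Lemma \ref{cal}, (i) it is contained in $E$. This contradicts Lemma \ref{cal}, (ii).
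\end{proof}

\subsection{Lower bounds for the index}\label{lower}
The next lemma is classical. Part (i) is the Riemannian form of the focusing lemma in \cite{HP}, and part (ii) is due to Bourguignon and Yau \cite{BY}. That high iterates of a closed geodesic tend to be unstable was also pointed out in \cite[Section 2.4]{GD}. We include the short proofs, as a variant of the argument is needed in Section \ref{bounded}.

\begin{lemma}\label{focus}
Let $\gamma$ be a geodesic of a Ricci flat manifold. It is flat in each of the following cases:
\begin{itemize}
\item[(i)] $\gamma$ is defined on $\bbR$ and $Q\geq0$ on compactly supported vector fields;
\item[(ii)] $\gamma$ is closed and stable, and the manifold is hyperk\"ahler of real dimension $4$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\{Z_i\}$ be a parallel orthonormal frame along $\gamma$. Put $\psi_n(t):=\psi(t/n)$, where $\psi$ has compact support and equals $1$ near $0$. Since $\tr R_\gamma=0$ we have $\sum_iQ(\psi_nZ_i,\psi_nZ_i)=O(1/n)$, and each summand is non-negative. If $Z$ has compact support, then for large $n$ the Cauchy-Schwarz inequality gives
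$$\Bigl(\int g(R_\gamma Z_i,Z)\,\di t\Bigr)^2=Q(\psi_nZ_i,Z)^2\leq Q(\psi_nZ_i,\psi_nZ_i)\,Q(Z,Z).$$
Letting $n\to\infty$ shows that $R_\gamma Z_i=0$.\\
(ii) Let $J_1,J_2,J_3$ be the parallel complex structures. The fields $J_a\dot\gamma$ are periodic and parallel, and they form an orthonormal frame of $\dot\gamma^\perp$. Hence $\sum_aQ(J_a\dot\gamma,J_a\dot\gamma)=0$. As $Q\geq0$, each $J_a\dot\gamma$ lies in the kernel of $Q$, that is $R_\gamma J_a\dot\gamma=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
Take $\e$ as in Theorem \ref{no-flat}. By Lemma \ref{focus}, (i), for each unit vector $v$ the geodesic with initial velocity $v$ carries a compactly supported field $Z$ with $Q(Z,Z)<0$. On a bounded interval, geodesics, parallel transport and curvature depend continuously on the initial vector and on the metric in the $C^2$-topology. Keeping the components of $Z$ in a parallel frame fixed, the inequality therefore persists for nearby vectors and nearby metrics.

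The unit tangent bundle is compact. Hence there are $\ell>0$ and a $C^2$-neighbourhood $\mathscr U$ of $g_\e$ such that, for all metrics in $\mathscr U$, each geodesic segment of length $\ell$ carries a field $Z$ supported in its interior with $Q(Z,Z)<0$. Such a segment contains conjugate points. A closed geodesic of length $L$ contains $\lfloor L/\ell\rfloor$ of these segments with disjoint parameter intervals, and $Q$ is negative definite on the span of the corresponding fields.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main2}.}
For $m=2$ the metric $g_\e$ is hyperk\"ahler, so Theorem \ref{no-flat} and Lemma \ref{focus}, (ii) exclude stable closed geodesics. Assume that metrics $g_j\to g_\e$ in $C^2$ have stable closed geodesics $\gamma_j$. Their lengths are bounded above by Theorem \ref{main1}. They are also bounded away from zero, because the Christoffel symbols are uniformly bounded in a fixed finite atlas. A subsequence thus converges to a closed geodesic of $g_\e$. A field with $Q(Z,Z)<0$ along the limit would give one along $\gamma_j$ for large $j$. So the limit is stable, a contradiction.\qed

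\begin{rem}\label{products}
A Riemannian product has no flat geodesic if its factors have none. Products of the manifolds above are therefore compact simply connected Ricci flat K\"ahler manifolds, in every complex dimension at least $2$, for which the conclusion of Theorem \ref{main1} holds.
\end{rem}

\section{Stable geodesics of bounded length}\label{bounded}

In this section $m=3$, so that $\tau=\e^6$.

\subsection{Passages near the exceptional divisors}\label{pass}
We first check that stable geodesics stay in the region where $g_\e$ is almost flat.

\begin{lemma}\label{away}
If $\e_j\to0$ and $\gamma_j$ is a stable closed geodesic of $g_{\e_j}$, then $\e_j^{-1}\min r\circ\gamma_j\to\infty$.
\end{lemma}
\begin{proof}
Otherwise rescale by $\e_j$ at a minimum of $r$. By Corollary \ref{limits}, (iii) a subsequence converges to a geodesic $\gamma:\bbR\to Y$ of $g^Y_{a_p}$. If the rescaled lengths tend to infinity, then $Q\geq0$ on compactly supported fields along $\gamma$. This is ruled out by Lemma \ref{focus}, (i) and Lemma \ref{cal}, (iii). If they stay bounded, then $\gamma$ is closed and stable. By Lemma \ref{cal}, (i) it lies in $E$, where $Q(J\dot\gamma,J\dot\gamma)<0$ by Lemma \ref{cal}, (ii).
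\end{proof}

A geodesic $\gamma$ of $g=g_\e$ which avoids the divisors lifts to a curve $x(t)$ in $\bbC^3$. Computing the Hessian of the energy in these coordinates, \eqref{index} becomes
\begin{equation}\label{Q-coord}
\begin{split}
Q(Z_1,Z_2)=\int\Bigl(&\tfrac12(\partial^2_{Z_1,Z_2}g)(\dot x,\dot x)+(\partial_{Z_1}g)(\dot Z_2,\dot x)\\
&+(\partial_{Z_2}g)(\dot Z_1,\dot x)+g(\dot Z_1,\dot Z_2)\Bigr)\di t
\end{split}
\end{equation}
whenever one of the fields has compact support. By a \emph{passage} of $\gamma$ we mean a connected component of $\{t:r(\gamma(t))<r_0\}$. Its \emph{depth} is the infimum of $r$ on it. Let $\mathbf e_1,\ldots,\mathbf e_6$ be the standard real basis of $\bbC^3$. Fix a cut-off function $\psi$ with support in $[-r_0/2,r_0/2]$ which equals $1$ on $[-r_0/4,r_0/4]$.

\begin{lemma}\label{kick}
There are constants $c,C>0$ such that the following holds for all sufficiently small $b_0>0$. Let $\gamma$ be a geodesic of $g_\e$ along which $(\e/r)^6\leq b_0$, and consider a passage of depth $b$.
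\begin{itemize}
\item[(i)] The passage is bounded and $r$ attains its minimum on it at one point, say $t=0$. On the passage $r^2\geq b^2+t^2/2$.
\item[(ii)] If $b\leq b_0$, then the passage contains the support of $\psi$, and
$$\max_{i,k}|Q(\mathbf e_i,\psi\mathbf e_k)|\geq c\tau b^{-7},\qquad \max_k|Q(\psi\mathbf e_k,\psi\mathbf e_k)|\leq C(1+\tau b^{-7}).$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Corollary \ref{limits}, (i) the Euclidean norms satisfy
\begin{equation}\label{acc}
\bigl||\dot x|-1\bigr|\leq C\tau r^{-6},\qquad |\ddot x|\leq C\tau r^{-7}.
\end{equation}
Hence the second derivative of $r^2$ on the passage is at least $2-Cb_0\geq1$, and the claim follows.\\
(ii) The first assertion follows from \eqref{acc}. By (i) we have $\int r^{-k}\di t\leq Cb^{1-k}$ over the passage, for each fixed $k>1$, and $r\geq r_0/6$ on the support of $\dot\psi$. Together with \eqref{Q-coord} and Corollary \ref{limits}, (i) this gives the upper bound, as well as
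$$Q(\mathbf e_i,\psi\mathbf e_k)=\tfrac12\int\psi\,(\partial_i\partial_kg)(\dot x,\dot x)\,\di t+O(\tau).$$

If the lower bound failed there would be a sequence of passages, near a fixed $p\in P$, with $b\to0$, $\e/b\to0$ and $\tau^{-1}b^7Q(\mathbf e_i,\psi\mathbf e_k)\to0$ for all $i,k$. By \eqref{acc} a subsequence of the curves $b^{-1}(x(bs)-p)$ converges locally in $C^1$ to a line $y+sv$, where $y$ and $v$ are orthonormal. Now apply Corollary \ref{limits}, (iv). The rescaled integrands are dominated by $C(1+s^2)^{-4}$, so
$$\tau^{-1}b^7Q(\mathbf e_i,\psi\mathbf e_k)\to-\frac{\kappa a_p}8\int_\bbR\bigl(\partial_i\partial_k(\partial_v^2+\partial_{Jv}^2)|z|^{-4}\bigr)(y+sv)\,\di s .$$
The term containing $\partial_v^2$ integrates to zero, and $\int_\bbR|z+sv|^{-4}\di s=\frac\pi2|z|^{-3}$ for $z\perp v$. It follows that the function
$$\Phi(z):=\partial_{Jv}^2|z|^{-3}=\bigl(15\langle z,Jv\rangle^2-3|z|^2\bigr)|z|^{-7}$$
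on $v^\perp\setminus\{0\}$ has vanishing Hessian at $y$. As $\Phi$ is homogeneous of degree $-5$, Euler's identity gives $\di\Phi(y)=0$ and then $\Phi(y)=0$. These two equations force $y=5\langle y,Jv\rangle Jv$, hence $y=0$. This is a contradiction.
\end{proof}

\subsection{An integral estimate and winding vectors}\label{wind}
The next proposition says that stable geodesics spend little time near the divisors. It is essential that its constant does not depend on the bound for the length.

\begin{propn}\label{integral}
There is a constant $C_0$ with the following property. Let $\e_j\to0$ and let $\gamma_j$ be stable closed geodesics of $g_{\e_j}$ whose lengths $L_j$ are bounded. Then for large $j$ the geodesic $\gamma_j$ lifts to a closed curve $x_j$ in $T$, and
$$\int_0^{L_j}r(x_j(t))^{-14}\,\di t\leq C_0L_j,\qquad \lim_{j\to\infty}\int_0^{L_j}|\ddot x_j|\,\di t=0 .$$
\end{propn}
\begin{proof}
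Let $b_0$ be as in Lemma \ref{kick}. It will be decreased once, by an amount independent of the sequence. By Lemma \ref{away} we may take $j$ so large that $(\e_j/r)^6\leq b_0$ along $\gamma_j$; we now drop the index $j$.

Let $b_1,\ldots,b_N$ be the depths of the passages of depth at most $b_0$ within one period. Each of these passages has length at least $r_0$, so $N\leq L/r_0$. By Lemma \ref{kick}, (i)
\begin{equation}\label{sum}
\int_0^Lr^{-k}\di t\leq C\sum_nb_n^{1-k}+b_0^{-k}L\quad\mbox{for } k=7,14 .
\end{equation}
For $k=7$, together with \eqref{acc} and Lemma \ref{away}, this shows that $\int_0^L|\ddot x|\,\di t\to0$. The lift to $\bbC^3$ satisfies $x(t+L)=\zeta x(t)+\lambda$ with $\zeta\in\Gamma$ and $\lambda\in\Lambda$. Since $\dot x(L)=\zeta\dot x(0)$ is close to $\dot x(0)$ we must have $\zeta=1$. So $x$ is closed in $T$, and the constant vectors $\mathbf e_i$ define periodic fields along $\gamma$.

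By Corollary \ref{limits}, (i) we have $|\nabla_{\dot\gamma}\mathbf e_i|\leq C\tau r^{-7}$ and $|R_\gamma|\leq C\tau r^{-8}$. Moreover the frame $\{\mathbf e_i\}$ is orthonormal up to an error $C\tau r^{-6}$. Because $\tr R_\gamma=0$, the terms linear in $\tau$ cancel from the trace of \eqref{index}, which leaves
\begin{equation}\label{trace}
\sum_iQ(\mathbf e_i,\mathbf e_i)\leq C\tau^2\int_0^Lr^{-14}\di t .
\end{equation}

For the $n$-th passage let $Z_n$ be a field $\psi\mathbf e_k$ for which the lower bound in Lemma \ref{kick}, (ii) holds, and let $M_n:=C(1+\tau b_n^{-7})$ be the upper bound for $Q(Z_n,Z_n)$ given there. The $Z_n$ have disjoint supports. Applying $Q\geq0$ to the field $\mathbf e_i-\sum_nM_n^{-1}Q(\mathbf e_i,Z_n)Z_n$ thus gives
$$\sum_nM_n^{-1}Q(\mathbf e_i,Z_n)^2\leq Q(\mathbf e_i,\mathbf e_i).$$
Sum over $i$, divide by $\tau^2$ and use \eqref{trace} and \eqref{sum}. We arrive at
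$$\sum_n\frac{b_n^{-13}}{b_n+\tau b_n^{-6}}\leq C_1\Bigl(\sum_nb_n^{-13}+b_0^{-14}L\Bigr),$$
where $C_1$ depends neither on $b_0$ nor on the sequence. The denominators on the left are at most $2b_0$. Choosing $b_0\leq1/(4C_1)$ we obtain $\sum_nb_n^{-13}\leq b_0^{-14}L$. The claim follows from \eqref{sum} with $k=14$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main3}.}
Let $W$ be the set of those $\lambda\in\Lambda\setminus\{0\}$ for which there is $x\in T$ with
\begin{equation}\label{W}
\int_0^1r(x+t\lambda)^{-14}\,\di t\leq C_0 .
\end{equation}
A line satisfying \eqref{W} does not meet $P$.

Let $\gamma_j$ be as in the statement. By Proposition \ref{integral} the winding vectors $\lambda_j\in\Lambda$ of the lifts satisfy $|\lambda_j-L_j\dot x_j(0)|=o(L_j)$. They are therefore non-zero and bounded, and along a subsequence they equal a fixed $\lambda$. A further subsequence of the curves $t\mapsto x_j(L_jt)$ converges uniformly to a line $x+t\lambda$. By Fatou's lemma this line satisfies \eqref{W}, so $\lambda\in W$.

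It remains to show that $W$ is contained in finitely many hyperplanes. Enumerate the non-zero elements of the dual lattice of $\Lambda$ as $\xi_1,\xi_2,\ldots$ If the claim is false, then for every $n$ there is $\lambda_n\in W$ with $\xi_i(\lambda_n)\neq0$ for all $i\leq n$. Let $\nu_n$ be the uniform probability measure on a line with winding vector $\lambda_n$ satisfying \eqref{W}. Its Fourier coefficients at $\xi_1,\ldots,\xi_n$ vanish, so the $\nu_n$ converge weakly to the Haar measure $\nu$ of $T$. Hence
$$\int_T\min(r^{-14},K)\,\di\nu=\lim_{n\to\infty}\int_T\min(r^{-14},K)\,\di\nu_n\leq C_0$$
for every $K>0$. This is impossible, since $r^{-14}$ is not integrable in real dimension $6$.\qed

\end{document}
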